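# SCALAR GLUEBALL: ITS DISTRIBUTION OVER THE $00^{++}$ RESONANCES FROM THE AMPLITUDE POLES

Claude

*Autonomous unpublished manuscript*

## Abstract

The glueball content of overlapping scalar resonances is usually found by fitting a chosen set of input states. Here the inverse problem of the propagator matrix ($D$-matrix) method is solved analytically. The numbers of input states and channels are arbitrary, as is the $s$-dependent loop function of each channel. We find all glueball distributions compatible with given poles and residues, and the maximal purity of each resonance. For a glueball of given mass and coupling ratios we obtain two-sided bounds on its weight in every resonance. The lower bound is set by the time delay, and the upper bound is optimal for the given pole data.

For a single decay doorway and constant loops, the weights depend only on the pole positions and the glueball mass. In this approximation the poles of Anisovich, Anisovich and Sarantsev put between 6% and 79% of the glueball into each of $f_0(1300)$, $f_0(1500)$ and the broad state, whatever the glueball mass. Central lattice values of the mass give 36–48% for the broad state. No new fit to data is made.

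## 1. Introduction

The scalar/isoscalar resonances between 1 and 2.4 GeV overlap, and a glueball placed among them mixes with its neighbours through common decay channels. Anisovich, Anisovich and Sarantsev [1] described this mixing by a $D$-matrix with four input states. Their fit spread the glueball over $f_0(1300)$, $f_0(1500)$ and a broad state. In the preferred solution the broad state contained 47% of gluonium. The three weights added up to 120%, and no relation was given to replace the lost completeness.

Radiative $J/\psi$ data have since changed the spectrum. Sarantsev et al. [2] find ten scalar poles and a glueball enhancement at 1865 MeV. Klempt and Sarantsev [3] fit real mixing angles and obtain glueball fractions for six resonances. The JPAC analysis [4] instead singles out $f_0(1710)$. One-flavour lattice QCD indicates strong glueball–$s\bar s$ mixing [5], and the question remains open [6]. The fractions in [1,3] are outputs of particular mixing schemes. These works do not determine which part of the answer is forced by the amplitude, or how much it could change if further states were present.

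This paper answers these two questions within the $D$-matrix method. The results are as follows.

(i) Poles and residues confine the glueball amplitudes to an explicit ellipsoid, and scattering data impose no other restriction. This gives a sharp limit on the purity of a resonance, eq. (9), and replacements for completeness, eqs. (10) and (11).

(ii) If the glueball mass and coupling ratios are specified, its weight in each resonance obeys the two-sided bound (19). The masses, couplings and number of the other input states drop out.

(iii) For constant loops the glueball must enter every resonance whose decay vector is not orthogonal to its own, with at least the weight (21). For a single doorway the distribution is given exactly by eq. (23).

Several ingredients are known. For constant loops, eq. (5) contains the Bell–Steinberger relation [7]. Its use for overlapping resonances, the accumulation of widths, and the excess of residue partial widths over the total width are treated in [8,9]; see [10] for a recent hadronic discussion. The quantity $r_A$ below is the phase rigidity of open quantum systems [11]. The link between time delay and the norm of the internal wave function goes back to [12]. The construction in Section 4.3 is an interpolation of Loewner type [13], and the sum rule following from (23) is the counterpart of Parseval's identity for Clark's basis [14]. To our knowledge, the resulting bounds on the glueball content, and their optimality for $s$-dependent loops, have not been given before.

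Section 2 expresses scalar products of resonance states through pole data. Section 3 treats a glueball with arbitrary mixing, and Section 4 a glueball of given mass. Section 5 applies the formulae to the poles of refs. [1,2].

## 2. D-Matrix and Resonance Vectors

### 2.1 Propagator Matrix

Consider $N$ orthonormal input states with a real symmetric mass-squared matrix $M$. Let $V_{an}$ be the real coupling of state $a$ to channel $n$, and let $b(s)={\rm diag}\,b_n(s)$ be the loop functions. The propagator matrix and the amplitude are

$$D(s)=\left[M-s-Vb(s)V^T\right]^{-1},\qquad T=V^TDV. \tag{1}$$

On the physical axis ${\rm Im}\,b=\rho\ge0$ and $S=1+2i\rho^{1/2}T\rho^{1/2}$. Equivalently, $T=K(1-bK)^{-1}$ with $K=V^T(M-s)^{-1}V$.

The functions $b_n$ are regarded as known. They may contain thresholds, dispersive parts, and a form factor common to all states in the channel. The resonance terms of the coupled-channel amplitudes in [2,4] have this structure. A constant background in $K$ is a limit of distant input states. The model of [1] takes the form (1) when its vertex functions are given a common shape; state-dependent shapes are not covered.

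Let $A$ be a simple pole at $s_A={\rm Re}\,s_A-i\gamma_A$, with $\gamma_A>0$ and a factorized residue:

$$D\simeq\frac{\alpha_A\alpha_A^T}{s_A-s},\qquad T\simeq\frac{u_Au_A^T}{s_A-s},\qquad u_A=V^T\alpha_A. \tag{2}$$

Put $w_A=b(s_A)u_A$, with $b$ taken on the sheet of the pole. The singular part of $D^{-1}D=1$, and the limit of $\alpha_A^TD^{-1}D=\alpha_A^T$ at $s\to s_A$, give

$$(M-s_A)\alpha_A=Vw_A,\qquad \alpha_A^T\alpha_A=1-u_A^Tb'(s_A)u_A. \tag{3}$$

The glueball is a unit vector $e$ in the space of input states, real by time-reversal invariance. Its weight in the resonance is

$$W(A)=\frac{|z_A|^2}{\alpha_A^\dagger\alpha_A},\qquad z_A=e^T\alpha_A. \tag{4}$$

This is the weight of ref. [1], normalized as in its Table 3, where the weights of all input states in one resonance add up to unity. The meson cloud is not counted.

### 2.2 Scalar Products of Resonance Vectors

Suppose that $R$ distinct poles and their residues are known. There may be any number of other poles. Let the index $j$ run over the $R$ resonances and their complex conjugates, so that $s_{\bar A}=s_A^*$, $\alpha_{\bar A}=\alpha_A^*$, and likewise for $u$, $w$ and $z$.

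Since $M$ and $V$ are real, $(M-s_j)\alpha_j=Vw_j$ for all $2R$ values of $j$. Letting $M$ act to the right or to the left, we have

$$\alpha_j^TM\alpha_k=s_k\,\alpha_j^T\alpha_k+u_j^Tw_k=s_j\,\alpha_j^T\alpha_k+w_j^Tu_k .$$

Therefore

$$\Lambda_{jk}\equiv\alpha_j^T\alpha_k=\frac{u_j^Tw_k-w_j^Tu_k}{s_j-s_k}\qquad(j\ne k), \tag{5}$$

while $\Lambda_{jj}$ is given by (3). This fixes the whole Gram matrix $P_{jk}=\alpha_j^\dagger\alpha_k=\Lambda_{\bar jk}$. In particular,

$$P_{AA}=\frac1{\gamma_A}\sum_n|u_{An}|^2\,{\rm Im}\,b_n(s_A). \tag{6}$$

Neither $N$, $M$ nor $V$ appears in $P$. Real subtraction constants in $b_n$ cancel as well.

By *constant loops* we shall mean $b_n=\beta_n+i$, with real $\beta_n$ and the phase space absorbed in $V$. The poles are then the $N$ eigenvalues of $M-VbV^T$, which we take to be distinct and non-real.

## 3. Glueball with Arbitrary Mixing

In this Section $e$ is any real unit vector. The glueball may therefore mix directly with the other states, with any strength.

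### 3.1 Allowed Region

Let $E$ be the real subspace spanned by the vectors ${\rm Re}\,\alpha_A$ and ${\rm Im}\,\alpha_A$. The squared length of the projection of $e$ on $E$ is $z^TP^{-1}z^*$. Hence

$$z^TP^{-1}z^*\le1, \tag{7}$$

with equality if and only if $e\in E$. If $P$ is singular, $z^*$ must lie in its range, and the inverse is taken there.

Conversely, take any model with the given poles and residues, and any $z$ with $z_{\bar j}=z_j^*$ that obeys (7). The vector $e_\parallel=\sum_j\alpha_j(P^{-1}z^*)_j$ is the only solution of $\alpha_k^\dagger e_\parallel=z_k^*$ in the span of the $\alpha_j$. Its complex conjugate solves the same equations, so it is real. Its length is at most one.

If $E$ is not the whole input space, we complete $e_\parallel$ to a unit vector by adding a vector orthogonal to $E$. Every point of the ellipsoid (7) then occurs. If $E$ is the whole space, exactly the points of its surface occur. The choice of $e$ does not affect $T(s)$, so scattering data cannot reduce this region.

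### 3.2 Purity and Completeness

a) *One resonance.* Define

$$r_A=\frac{|\Lambda_{AA}|}{P_{AA}}=\frac{\gamma_A\left|1-\sum_nu_{An}^2b_n'(s_A)\right|}{\sum_n|u_{An}|^2\,{\rm Im}\,b_n(s_A)}. \tag{8}$$

Multiply $\alpha_A$ by the phase that makes $\alpha_A^T\alpha_A\ge0$, and write the result as $p+iq$ with real $p,q$. Then $p^Tq=0$, $|p|^2-|q|^2=|\Lambda_{AA}|$ and $|p|^2+|q|^2=P_{AA}$. Since $|z_A|^2=(e^Tp)^2+(e^Tq)^2\le|p|^2$, we obtain

$$W(A)\le\frac{1+r_A}{2}. \tag{9}$$

Equality holds for $e$ parallel to $p$. The maximal purity of a resonance is thus fixed by its own pole and residue.

b) *Two resonances.* Since $e$ is real, $W(A)+W(B)$ is the expectation value of the sum of the projectors on $\alpha_A$ and on $\alpha_B^*$. The largest eigenvalue of this sum is one plus the modulus of the normalized overlap. By (5),

$$W(A)+W(B)\le1+\frac{\left|u_A^T[b(s_A)-b(s_B)]u_B\right|}{|s_A-s_B|\sqrt{P_{AA}P_{BB}}}. \tag{10}$$

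For constant loops the right-hand side is unity. At most one resonance can then be more than half glueball, however strong the overlap.

c) *All resonances, constant loops.* By (3) and (5), the $N\times N$ matrix $X$ with columns $\alpha_A$ obeys $X^TX=1$, and $P_{AA}=1/r_A$. The positive matrix $U=XX^\dagger$ therefore obeys $U^*=U^{-1}$, and

$$\kappa\equiv\sum_A\frac{W(A)}{r_A}=e^TUe=\frac12\,e^T(U+U^{-1})e .$$

The eigenvalues of $U$ other than unity come in reciprocal pairs. So $\frac12(U+U^{-1})-1$ is non-negative, and each of its non-zero eigenvalues occurs at least twice. Its trace is $\sum_A(1/r_A-1)$. It follows that

$$1\le\kappa\le1+\frac12\sum_A\left(\frac1{r_A}-1\right). \tag{11}$$

Ordinary completeness is recovered when all $r_A=1$.

## 4. Glueball of a Given Mass

In ref. [1] the glueball is an input state of definite mass, $Me=m_G^2e$, and mixes through the loops only. We use the wider condition

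$$(M-m_G^2)\,e=-Vh, \tag{12}$$

where $h$ is a real vector in channel space. The case $h=0$ is that of [1]. A non-zero $h$ adds direct mixing, of any strength, with the combinations of states that feed the decay channels.

Put $g=V^Te$ and $v(s)=b(s)g+h$. We assume that $D$ is regular at $s=m_G^2$, and that $v_n(m_G^2)=0$ for channels closed at that point.

### 4.1 Formula for the Weights

Multiplying $(M-s_j)\alpha_j=Vw_j$ by $e^T$ and using (12), we get

$$(m_G^2-s_j)\,z_j=g^Tw_j+h^Tu_j. \tag{13}$$

Introduce

$$L_A=\frac{\gamma_A}{|m_G^2-s_A|^2},\qquad \gamma_G=\sum_{n\ {\rm open}}\frac{|v_n(m_G^2)|^2}{\rho_n(m_G^2)},\qquad c_A=\frac{|v(s_A)^Tu_A|^2}{\gamma_G\sum_n|u_{An}|^2\,{\rm Im}\,b_n(s_A)}. \tag{14}$$

Equations (4), (6) and (13) give

$$W(A)=\gamma_G\,c_AL_A. \tag{15}$$

The factor $c_A$ is unchanged by a common rescaling of $g$ and $h$. It needs only ratios of glueball couplings, such as those provided by quark combinatorics. The one remaining unknown is the overall strength $\gamma_G$, which we now bound from both sides.

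### 4.2 Lower Bound: Time Delay

For real $s$ one has $D-D^\dagger=2iDV\rho V^TD^\dagger$. Hence

$$\tau(s)\equiv{\rm Im\,Tr}\,D=\sum_{a,n}\left|(DV\rho^{1/2})_{an}\right|^2. \tag{16}$$

This quantity is fixed by the amplitude. If $\delta$ is the sum of the eigenphases, then

$$e^{2i\delta}=\det S=\det(1+2iDV\rho V^T)=\frac{(\det D^{-1})^*}{\det D^{-1}} .$$

Differentiating $\delta=-{\rm Im}\ln\det D^{-1}$, we find

$$\tau(s)=\frac{d\delta}{ds}-{\rm Im\,Tr}\,[b'(s)T(s)]. \tag{17}$$

Thus $\tau$ is the time delay in the variable $s$, with the contribution of the loops removed.

At $s=m_G^2$, eq. (12) reads $D^{-1}e=-Vv$, that is,

$$e=-(DV\rho^{1/2})(\rho^{-1/2}v).$$

The vector on the left has unit length. The Cauchy–Schwarz inequality and (16) give

$$1\le\gamma_G\,\tau(m_G^2). \tag{18}$$

For one channel $\rho^{-1/2}v$ is a number, and (18) is an equality for any $b(s)$.

### 4.3 Upper Bound and Its Optimality

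Put $\zeta=z/\sqrt{\gamma_G}$ and $\tau_*=\zeta^TP^{-1}\zeta^*$. By (5) and (13), $\tau_*$ is determined by the known poles and residues, the loops, the mass $m_G$ and the coupling ratios. Equation (7) states that $\gamma_G\tau_*\le1$. Together with (15) and (18), this gives the main result:

$$\boxed{\ \frac{c_AL_A}{\tau(m_G^2)}\ \le\ W(A)\ \le\ \frac{c_AL_A}{\tau_*}\ } \tag{19}$$

The left inequality is an equality for one channel. The right one is an equality when the known resonances span the input space.

The upper bound remains optimal when further states are allowed. Let $P$ be positive definite, so that the $2R$ vectors $\alpha_j$ are independent. Scale $g$ and $h$ to any value $0<\gamma_G<1/\tau_*$, and define $z$ by (13). We construct a model with this value.

The matrix $P'_{jk}=P_{jk}-z_j^*z_k$ is positive definite and obeys $P'_{\bar j\bar k}=(P'_{jk})^*$. On passing from each pair $A,\bar A$ to real and imaginary parts, it becomes real, symmetric and positive definite. It is therefore the Gram matrix of a basis $y_j$ of $\mathbb C^{2R}$ with $y_{\bar j}=y_j^*$.

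Add one orthogonal real direction $e$ and put $\alpha_j=z_je+y_j$. Then $e$ and the $\alpha_j$ form a basis, with $\alpha_j^T\alpha_k=\Lambda_{jk}$ and $e^T\alpha_j=z_j$. Define $V$ and $M$ on this basis by

$$V^Te=g,\qquad V^T\alpha_j=u_j,\qquad Me=m_G^2e-Vh,\qquad M\alpha_j=s_j\alpha_j+Vw_j. \tag{20}$$

Both maps commute with complex conjugation, so they are real. The matrix $M$ is symmetric, because by (5) and (13)

$$\alpha_j^TM\alpha_k-\alpha_k^TM\alpha_j=(s_k-s_j)\Lambda_{jk}+u_j^Tw_k-w_j^Tu_k=0,$$

$$e^TM\alpha_j-\alpha_j^TMe=(s_j-m_G^2)z_j+g^Tw_j+h^Tu_j=0 .$$

We have obtained a $D$-matrix with $2R+1$ input states that contains the prescribed glueball. It satisfies both pole conditions (3) with the prescribed $s_A$ and $u_A$. Its other poles are not controlled, and we allow one of them to coincide accidentally with a prescribed pole.

So these data allow every value of $W(A)$ between zero and the upper bound. A positive lower bound needs further information, and (19) shows that the single number $\tau(m_G^2)$ is enough.

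### 4.4 Constant Loops: Dispersal of the Glueball

a) *Any number of channels.* Here ${\rm Tr}\,D=\sum_B(s_B-s)^{-1}$, so that $\tau(m_G^2)=\sum_BL_B$, with the sum over all $N$ poles. Also $c_A=\cos^2\theta_A$, where $\cos\theta_A=|v^Tu_A|/(|v||u_A|)$. The lower bound becomes

$$W(A)\ge\cos^2\theta_A\,\frac{L_A}{\sum_BL_B}. \tag{21}$$

Eliminating $\gamma_G$ from (15) with the help of $\kappa$, we also have

$$W(A)=\kappa\,\frac{L_A\cos^2\theta_A}{\sum_BL_B\cos^2\theta_B/r_B}, \tag{22}$$

where $\kappa$ lies in the interval (11).

b) *Single doorway.* Let all input states have the same ratios of decay couplings, $V_{an}=p_aq_n$. Then (1) and (12) reduce to one channel with the loop $\sum_nq_n^2b_n$. Now $\theta_A=0$ and (18) is an equality, so

$$\boxed{\ W(A)=\frac{\gamma_A/|m_G^2-s_A|^2}{\sum_B\gamma_B/|m_G^2-s_B|^2}\ } \tag{23}$$

*The glueball weight in a resonance equals the share of that resonance in the time delay at the glueball mass.* In particular, $\sum_AW(A)=1$, although the resonance vectors are not orthogonal.

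The ratio $L_A/L_B$ is bounded for all real $x=m_G^2$. Its extreme values $\lambda$ are those for which the quadratic polynomial $|x-s_B|^2/\gamma_B-\lambda|x-s_A|^2/\gamma_A$ has zero discriminant. They are $k_{AB}$ and $1/k_{AB}$, where

$$k_{AB}+\frac1{k_{AB}}=2+\frac{|s_A-s_B|^2}{\gamma_A\gamma_B},\qquad k_{AB}\ge1. \tag{24}$$

This is Harnack's inequality for the half-plane. Hence, for any glueball mass,

$$\Big(1+\sum_{B\ne A}k_{AB}\Big)^{-1}\le W(A)\le\Big(1+\sum_{B\ne A}k_{AB}^{-1}\Big)^{-1}. \tag{25}$$

The amplitude is now fixed by its poles, $e^{2i\delta}=\prod_B(s_B^*-s)/(s_B-s)$. Its residues give the known expression (see, e.g., [15])

$$r_A=\prod_{B\ne A}\frac{|s_A-s_B|}{|s_A-s_B^*|}. \tag{26}$$

The amplitude does not, however, fix $m_G$. The phase $\delta$ rises monotonically from $0$ to $N\pi$. For any real $\beta$, the rational function $K=(\cot\delta+\beta)^{-1}$ therefore has $N$ real poles and vanishes at infinity. It equals $\sum_ap_a^2/(m_a^2-s)$, with $p_a^2=\sin^2\delta/\delta'>0$ evaluated at the pole.

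With $b=\beta+i$, each such $K$ gives the same $T=(\cot\delta-i)^{-1}$. The choice $\beta=-\cot\delta(m_G^2)$ places an input state at any prescribed mass where $\sin\delta\ne0$. In this model, a fitted pure-glueball mass reflects the assumed real part of the loop.

*Example 1.* Take $b=i$ and two input states with $p_1^2=p_2^2=\gamma$ and masses squared $m_0^2\pm\Delta$, where $0<\Delta<\gamma$. The poles lie at $m_0^2-i\gamma_\pm$, with $\gamma_\pm=\gamma\pm\sqrt{\gamma^2-\Delta^2}$. Since $\gamma_+\gamma_-=\Delta^2$, both $L_\pm$ equal $1/(2\gamma)$. The broad and the narrow resonance each contain exactly half of the glueball.

*Example 2.* If $m_G^2$ is far from all poles, (23) tends to $\gamma_A/\sum_B\gamma_B$. The resonance that has accumulated the widths takes the same share of the glueball.

## 5. Analysis of the $00^{++}$ Wave

### 5.1 Three Overlapping Resonances

In the preferred Solution II of ref. [1], the three lower input states have flavour angles $18^\circ$, $35^\circ$ and $25^\circ$. The fourth state remains 99.5% pure. We therefore approximate the three lower resonances by a single doorway with constant loops.

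Their poles are $\sqrt s=1.300-0.115i$, $1.500-0.065i$ and $1.450-0.450i$ GeV. In GeV$^2$,

$$s_1=1.677-0.299i,\qquad s_2=2.246-0.195i,\qquad s_3=1.900-1.305i .$$

Equation (24) gives $k_{12}=7.61$, $k_{13}=4.50$ and $k_{23}=7.17$. Rounding outwards, we obtain from (25)

$$7\%<W[f_0(1300)]<74\%,\qquad 6\%<W[f_0(1500)]<79\%,\qquad 7\%<W[{\rm broad}]<74\%. \tag{27}$$

In this approximation, dispersal over all three resonances follows from the pole positions alone.

If condition (12) is dropped, eq. (9) still applies. From (26), $r_A=0.488$, $0.580$ and $0.481$. The maximal purities under arbitrary direct mixing are then 74%, 79% and 74%.

Table 1 gives the weights (23) for several masses. As in [1], we may identify $m_G$ with the mass in pure gluodynamics. The central lattice values 1653, 1710 and 1730 MeV [16] give 36%, 45% and 48% for the broad state. A fraction of the size found in [1] thus follows without fitting any $q\bar q$ mass or coupling. It is sensitive to the glueball mass and falls to 11% at $m_G=1500$ MeV.

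The fitted weights of [1] differ from (23) by up to 22 percentage points. One entry of Solution I, 3%, lies below the range (27). Those fits use $s$-dependent loops with state-dependent vertex shapes and unequal flavour angles, so they do not satisfy the assumptions of (23). The differences show how much these choices matter.

### 5.2 Effect of the $s$-Dependence of the Loop

For a single doorway with an arbitrary loop, and with any number of further poles, eq. (15) gives

$$\frac{W(A)}{W(B)}=\frac{L_A}{L_B}\cdot\frac{|g\,b(s_A)+h|^2/{\rm Im}\,b(s_A)}{|g\,b(s_B)+h|^2/{\rm Im}\,b(s_B)}. \tag{28}$$

By (6), ${\rm Im}\,b(s_A)>0$. The second factor has the form treated in (24), with $x=-h/g$. For any $g$, $h$ and subtraction constant, it lies between $1/k'_{AB}$ and $k'_{AB}$, where

$$k'_{AB}+\frac1{k'_{AB}}=2+\frac{|b(s_A)-b(s_B)|^2}{{\rm Im}\,b(s_A)\,{\rm Im}\,b(s_B)},\qquad k'_{AB}\ge1. \tag{29}$$

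As an example, take the dispersive loop of two massless mesons, $b=\beta+i-\pi^{-1}\ln s$. At the three poles, $\ln s=0.533-0.176i$, $0.813-0.087i$ and $0.835-0.602i$. This gives $k'_{12}\simeq1.09$ and $k'_{13}\simeq k'_{23}\simeq1.16$.

No ratio of weights then changes by more than a factor of about 1.16. Each resonance holds between 5% and 81% of the sum of the three weights, for any glueball mass.

### 5.3 Spectrum from Radiative $J/\psi$ Decays

Table 2 lists $L_A/\sum_BL_B$ for the eight poles above 1.1 GeV found in [2]. Including $f_0(500)$ and $f_0(980)$ would change the denominator by less than 1%.

These resonances have different decay patterns, so a single doorway should not be assumed. For constant loops and no further poles, each entry multiplied by $\cos^2\theta_A$ is a lower bound on $W(A)$. The entries are the weights themselves in two limits. One is the single doorway. The other, by (22), is orthogonal mixing ($r_A=1$) with equal angles $\theta_A$.

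At $m_G=1865$ MeV, five of the six fractions fitted in [3] agree with the entries within the quoted errors. The sixth differs by 1.7 standard deviations. This agreement is only indicative, since the mass comes from the same data and neither limit has been shown to hold. Evaluating the general bounds (19) requires complex residues in all channels, including $4\pi$, and we have not done this.

## 6. Conclusion

For the propagator matrix (1), the possible glueball contents of overlapping resonances can be found without specifying the other input states. Poles and residues determine the allowed region (7) and the maximal purity (9). The glueball mass and coupling ratios then fix the weights up to one common factor. The time delay bounds this factor from below, and the pole data bound it optimally from above. These results hold for any number of channels and for $s$-dependent loops.

For a single doorway and constant loops the distribution is given by (23). In that case the dispersal over three resonances, found in [1] by a fit, follows from the pole positions for every glueball mass. A share of about one half in the broad state is obtained for a mass near 1.7 GeV.

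The numerical values depend on the approximations stated in Section 5, and they do not decide between the spectra of refs. [2] and [4]. The general bounds can be applied to any amplitude of the form (1) once its complex residues are given.

## Table 1

Glueball weights (in %) from eq. (23) for the poles of ref. [1]. The last two rows are the fitted values of [1].

| $m_G$ (MeV) | $f_0(1300)$ | $f_0(1500)$ | Broad state |
|---|---|---|---|
| 1230 | 71 | 9 | 19 |
| 1500 | 11 | 78 | 11 |
| 1633 | 16 | 52 | 32 |
| 1653 | 17 | 47 | 36 |
| 1710 | 17 | 37 | 45 |
| 1730 | 17 | 35 | 48 |
| Solution I of [1] (1230) | 55 | 3 | 27 |
| Solution II of [1] (1633) | 38 | 35 | 47 |

## Table 2

The coefficients $L_A/\sum_BL_B$ (in %) of eq. (21) for the central pole values of ref. [2], with $\sqrt{s_A}=M_A-i\Gamma_A/2$. The last column gives the fractions fitted in [3].

| Resonance | $M_A$, $\Gamma_A$ (MeV) | $m_G=1710$ MeV | $m_G=1865$ MeV | Ref. [3] |
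|---|---|---|---|---|
| $f_0(1370)$ | 1370, 390 | 6 | 4 | $5\pm4$ |
| $f_0(1500)$ | 1483, 116 | 5 | 2 | $<5$ |
| $f_0(1710)$ | 1700, 255 | 36 | 17 | $12\pm6$ |
| $f_0(1770)$ | 1765, 180 | 37 | 28 | $25\pm10$ |
| $f_0(2020)$ | 1925, 320 | 10 | 31 | $16\pm9$ |
| $f_0(2100)$ | 2075, 260 | 4 | 12 | $17\pm8$ |
| $f_0(2200)$ | 2200, 150 | 1 | 4 | – |
| $f_0(2330)$ | 2340, 165 | 1 | 2 | – |
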